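\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Exact Line Shape of the Zero-Bias Anomaly of a Chaotic Andreev Quantum Dot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The average differential conductance of a chaotic quantum dot in symmetry class C is
calculated exactly, as a function of the bias voltage, for any number of channels and
any set of tunnel probabilities. The formula contains the depleted density of states
and the weak-localization correction of Altland and Zirnbauer as limiting cases and
describes the full crossover between them. Unless the contact is ideal, the average
conductance has a strict absolute minimum at zero bias. For one channel it is an affine
function of the density of states of the closed dot, at every barrier strength. The
derivation uses a complexified symmetry to transfer the barrier from the holes to the
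particles, after which only two families of Young diagrams contribute.
\end{abstract}
\maketitle

Chaotic scattering obeys the same statistical laws in compound nuclei, microwave
cavities and semiconductor dots. For the Wigner-Dyson symmetry classes many of these
laws are known in closed form. In particular, the work of Verbaarschot,
Weidenm\"uller and Zirnbauer and its successors \cite{vwz} gives the energy
correlations of the scattering matrix for any number of channels and any coupling
strength, from isolated to strongly overlapping resonances.

Less is known when the system borders on a superconductor. Altland and Zirnbauer
\cite{az} found that a chaotic dot with Andreev reflection and a weak magnetic field
belongs to a separate class, now called C. They obtained its mean density of states,
\begin{equation}
\rho(E)\,\delta=1-\frac{\sin s}{s},\qquad s=\frac{2\pi E}{\delta},
\label{dos}
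\end{equation}
where $\delta$ is the level spacing away from $E=0$. For a lead with $M$ channels of
transmission $T$ they found the zero-bias conductance, in units of $2e^2/h$,
\begin{equation}
\langle g\rangle=MT-1+T+{\cal O}(1/MT).
\label{wl}
\end{equation}
A voltage destroys the negative correction \cite{bb}, which therefore appears as a dip
in $dI/dV$. Later exact results for the open dot concern the Fermi level. They include
the distribution of Andreev reflection eigenvalues for an ideal contact \cite{bdwa},
the Poisson kernel for a barrier \cite{beri}, and the mean scattering matrix and density
of states for equal barriers \cite{msb}. The voltage dependence has been treated for
many channels \cite{bb,clerk} and for the resolved levels of a given sample \cite{if}.
For a related problem without spin-rotation symmetry, Pikulin {\it et al.}
\cite{pikulin} calculated the zero-bias and high-bias averages and used simulations in
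between. In this letter we solve the class C problem for all voltages, channel numbers
and barriers. The answer, Eq.~(\ref{main}), is to our knowledge new, and has both
(\ref{dos}) and (\ref{wl}) among its limits.

We consider the model of Ref.~\cite{az}, allowing the channels to couple unequally. The
Bogoliubov-de Gennes Hamiltonian is a Hermitian matrix of size $n=2N$, drawn from the
Gaussian ensemble with
\begin{equation}
{\cal H}=-{\cal C}{\cal H}^{\rm T}{\cal C}^{-1},\qquad
{\cal C}=\begin{pmatrix}0&{\bf 1}\\-{\bf 1}&0\end{pmatrix}.
\label{ct}
\end{equation}
The spacing $\delta$ refers to the center of Wigner's semicircle, and we put
$\lambda=n\delta/\pi$. Channel $a$ couples with strength $\lambda\kappa_a>0$ to the
particle (p) and the hole (h) on site $a$. Let $P$ be the $n\times2M$ matrix of these
basis vectors, and let $\kappa$ be diagonal, with entry $\kappa_a$ for both members of
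doublet $a$. The scattering matrix is
\begin{equation}
S(E)=\frac{1-i\kappa^{1/2}K\kappa^{1/2}}{1+i\kappa^{1/2}K\kappa^{1/2}},\qquad
K(E)=\lambda P^\dagger(E-{\cal H})^{-1}P .
\label{smat}
\end{equation}
The barrier has reflection amplitudes $r_a=(1-\kappa_a)/(1+\kappa_a)$ and tunnel
probabilities $T_a=1-r_a^2$. At zero temperature, with the superconductor grounded,
$dI/dV=(2e^2/h)g$, where \cite{takane}
\begin{equation}
g=\Tr\big(1-S^{{\rm pp}\dagger}S^{\rm pp}+S^{{\rm hp}\dagger}S^{\rm hp}\big)
=2\Tr S^{{\rm hp}\dagger}S^{\rm hp}
\label{cond}
\end{equation}
is taken at $E=eV$. We seek $\langle g\rangle$ in the limit $N\to\infty$ with $M$, $T_a$
and $s$ fixed. During the derivation we assume $T_a<1$. Ideal channels then follow by
continuity \cite{noteA}.

The method is suggested by the semiclassical picture of Ref.~\cite{az}. The interference
special to class C comes from loops that are traversed once by a particle and once by a
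hole. If such a loop touches the barrier, it picks up the product of the two reflection
amplitudes. One may therefore hope to give the particle the amplitude $r_a^2$ and the
hole the amplitude 1, so that each channel perturbs the dot by a matrix of rank one. We
shall see that this replacement is exact for a suitable observable.

To find that observable, note that the ensemble is invariant under an independent SU(2)
rotation of each particle-hole doublet. For $a\ne b$ this gives
$\langle|S^{\rm pp}_{ab}|^2\rangle=\langle|S^{\rm hp}_{ab}|^2\rangle$, so these terms
drop out of the first expression in (\ref{cond}). Write a diagonal $2\times2$ block as
$S_{aa}=c_0+i\,{\bf c}\cdot\boldsymbol{\sigma}$, with complex coefficients. Invariance
implies $\langle c_0c_j^*\rangle=0$ and
$\langle c_ic_j^*\rangle=\delta_{ij}\langle|c_3|^2\rangle$, whence
\[
\langle|S^{\rm pp}_{aa}|^2-|S^{\rm hp}_{aa}|^2\rangle
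=\langle|c_0|^2-|c_3|^2\rangle=\langle S^{\rm pp}_{aa}S^{{\rm hh}*}_{aa}\rangle .
\]
From (\ref{ct}) we have $S(-E)={\cal C}S(E)^*{\cal C}^{-1}$, and in particular
$S^{\rm hh}_{aa}(E)^*=S^{\rm pp}_{aa}(-E)$. Thus
\begin{equation}
\langle g\rangle=\sum_{a=1}^M
\Big[1-\big\langle S^{\rm pp}_{aa}(E)\,S^{\rm pp}_{aa}(-E)\big\rangle\Big].
\label{reduce}
\end{equation}
Only particle amplitudes appear here, and neither is complex conjugated.

It is convenient to trade the Hamiltonian for an evolution operator \cite{maps}. Let $U$
be Haar distributed on ${\rm Sp}(2N)$, the group of unitary matrices with
$U={\cal C}U^*{\cal C}^{-1}$. Put $z=e^{is/n}$, and for any matrix $Q$ with $n$ rows
define
\[
K_Q(z)=-iQ^\dagger\frac{1+zU}{1-zU}Q .
\]
We need two facts about joint distributions at finitely many real values of $s$.
\begin{enumerate}
\item[(i)] $K$ and $K_P$ have the same limiting distribution.
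\item[(ii)] Let the columns $e_1,\dots,e_M$ of $Q$ be uniformly distributed unit vectors
in $\mathbb{C}^n$, independent of each other and of $U$. Then $K_Q$ and the
particle block $K_P^{\rm pp}$ have the same limiting distribution.
\end{enumerate}
Both follow from an argument of a familiar type \cite{equiv}. Denote the levels of
${\cal H}$ by $\delta\xi_k$, and the eigenvalues of $U$ by $e^{-2\pi i\xi_k/n}$ with
$|\xi_k|\le n/2$ and $\xi_{-k}=-\xi_k$. With $\xi=s/2\pi$, each of the matrices has the
form
\begin{equation}
\sum_k\psi_k\psi_k^\dagger\,\varphi(\xi-\xi_k),\qquad
\varphi(x)=\frac1{\pi x}\quad\text{or}\quad\frac1n\cot\frac{\pi x}{n},
\label{spectral}
\end{equation}
where $\psi_k$ is $\sqrt n$ times the vector of channel components of the $k$th
eigenvector. In both ensembles the positive $\xi_k$ converge to the determinantal
process with kernel
\[
\frac{\sin\pi(x-y)}{\pi(x-y)}-\frac{\sin\pi(x+y)}{\pi(x+y)},
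\]
and their mean density is bounded uniformly in $N$ \cite{levels}. The eigenvector matrix
is Haar distributed on ${\rm Sp}(2N)$, independently of the levels. Any fixed number of
the $\psi_k$ with $k>0$ therefore become independent standard complex Gaussian vectors
\cite{meckes}, while $\psi_{-k}={\cal C}\psi_k^*$. The particle part of $\psi_{-k}$ is
the conjugate of the hole part of $\psi_k$. Hence the particle parts for all $k$,
positive and negative, become independent Gaussians, just as the amplitudes defined by
$Q$ do. This proves (i) and (ii) for the sums (\ref{spectral}) restricted to
$|\xi_k|\le L$.

For the remainder, let $D$ be diagonal with entries $\varphi(\xi-\xi_k)$ for $|\xi_k|>L$
and zero otherwise. If $e$ and $e'$ are independent uniform unit vectors, then
$n\,e^\dagger De$ has mean $\Tr D$ and variance at most $\Tr D^2$, while
$n\,e^\dagger De'$ has mean zero and variance $\Tr D^2$. This controls the entries of the
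remainder of $K_Q$. It also controls those of $K$ and $K_P$, by polarization, because
${\rm Sp}(2N)$ acts transitively on the unit sphere. Combining the levels $\pm\xi_k$
gives, for $L>2|\xi|$,
\[
|\Tr D|+\Tr D^2\le{\rm const}\sum_{\xi_k>L}\xi_k^{-2}.
\]
The mean of the right side is ${\cal O}(1/L)$ uniformly in $N$, which completes the proof.

Since $S$ is a bounded continuous function of the Hermitian matrix $K$, (i) permits us to
replace $K$ by $K_P$ in (\ref{smat}). In terms of
$F=P^\dagger zU(1-zU)^{-1}P=(iK_P-1)/2$ and $t=(1-r^2)^{1/2}$, the scattering matrix
becomes
\begin{equation}
S(z)=r-t\,F[1+(1-r)F]^{-1}t=r-t\,P^\dagger zU(1-zRU)^{-1}P\,t,
\label{strobo}
\end{equation}
with $R=1-P(1-r)P^\dagger$. We now let $z$ range over the unit disk.

Now we move the barrier. Let $B$ act as ${\rm diag}(1/r_b,r_b)$ on the doublet of each
coupled site $b$, and as the identity elsewhere. Then $R=\tilde RB$ with
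$\tilde R=1-\sum_bT_b|b\rangle\langle b|$, where $|b\rangle$ is the particle state on
site $b$. Putting $U'=BU$, we have
\[
zU(1-zRU)^{-1}=B^{-1}zU'(1-z\tilde RU')^{-1}.
\]
The matrix $B$ is not unitary, but it lies in the complex group
${\rm Sp}(2N,\mathbb{C})$. For any polynomial $p$ in the matrix entries,
$\langle p(BU)\rangle$ is holomorphic in $B$ and constant on the compact group, hence
constant on the complex one (Weyl's unitary trick). Each Taylor coefficient of
$S^{\rm pp}_{aa}(z_1)S^{\rm pp}_{aa}(z_2)$ is such a polynomial in $U'$, so inside the
average we may replace $U'$ by $U$. Let $\hat T={\rm diag}(T_1,\dots,T_M)$, and let
$\hat T'$ be the same matrix with $T_a$ set to zero. Using $B^{-1}|a\rangle=r_a|a\rangle$
and
$\langle a|zU(1-z\tilde RU)^{-1}|a\rangle=[F^{\rm pp}(1+\hat TF^{\rm pp})^{-1}]_{aa}$,
we find
\begin{equation}
\begin{split}
\big\langle S^{\rm pp}_{aa}(z_1)S^{\rm pp}_{aa}(z_2)\big\rangle
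&=(1-T_a)\,\langle X(z_1)X(z_2)\rangle,\\
X&=\big[(1+\hat TF^{\rm pp})^{-1}\big]_{aa}
=\frac{\det(1+\hat T'F^{\rm pp})}{\det(1+\hat TF^{\rm pp})}.
\end{split}
\label{boost}
\end{equation}
Equivalently, $X$ is a ratio of characteristic polynomials:
\begin{equation}
X(z)=\frac{\det(1-zA)}{\det[1-z(1-w_aw_a^\dagger)A]},\qquad
A=\prod_{b\ne a}(1-w_bw_b^\dagger)\,U,
\label{ratio}
\end{equation}
with $w_b=\sqrt{T_b}\,|b\rangle$. Here $A$ is a contraction, so
$1/X=1+w_a^\dagger zA(1-zA)^{-1}w_a$ has real part at least $1/2$. Thus $|X|\le2$, and
(\ref{boost}) extends to $|z_1|=|z_2|=1$ by dominated convergence.

One more modification makes the average explicit. In (\ref{ratio}) we take
$w_b=\sqrt{\tau_b}\,e_b$, with the vectors $e_b$ of (ii) and with independent
$\tau_b\in(0,1)$ of density
\begin{equation}
\frac{(u-1)(u-2)\cdots(u-n)}{(n-1)!}\,\tau^{n-1}(1-\tau)^{u-n-1},\qquad
u=u_b=\frac n{T_b}.
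\label{beta}
\end{equation}
This does not change the limit of $\langle X(z_1)X(z_2)\rangle$. Indeed, $\tau_b\to T_b$
and $Q^\dagger Q\to1$ in probability. The products of rank-one factors in the denominator
and numerator of (\ref{ratio}) therefore have the form $1-Q\Theta Q^\dagger$, with
$\Theta\to\hat T$ and $\Theta\to\hat T'$ respectively, and
\[
\det[1-z(1-Q\Theta Q^\dagger)U]=\det(1-zU)\,
\det\big[1+\tfrac12\Theta(iK_Q-Q^\dagger Q)\big].
\]
The limiting denominator $\det[1+\frac12\hat T(iK-1)]$ cannot vanish for Hermitian $K$.
By (ii) the old and new $X$ have the same limiting distribution, and both are bounded by 2.

We evaluate the new average at finite $N$ by expanding in Schur functions $\chi_\mu$, the
characters of ${\rm GL}(n)$ labeled by Young diagrams $\mu$. Such expansions are an
established tool for averages over the classical groups \cite{bg} and for normal cavities
with barriers \cite{novaes}. By Schur's lemma, averaging $\chi_\mu((1-ww^\dagger)A)$ over
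the direction of $w$ gives $\chi_\mu(A)$ times
\[
\frac{\chi_\mu(1-\tau,1,\dots,1)}{\chi_\mu(1,\dots,1)}
=\frac{(n-1)!}{(-\tau)^{n-1}}\sum_{i=1}^n
\frac{(1-\tau)^{\ell_i}}{\prod_{j\ne i}(\ell_i-\ell_j)},\qquad \ell_i=\mu_i+n-i .
\]
This is Weyl's character formula expanded along one row \cite{gp}. The weight
(\ref{beta}) cancels the power of $\tau$, and integration leaves the partial fraction
expansion of $\prod_i(u-n+\ell_i)^{-1}$. We recover a formula known from truncated
unitary matrices \cite{kks},
\begin{equation}
\big\langle\chi_\mu((1-ww^\dagger)A)\big\rangle_w=m_\mu(u)\,\chi_\mu(A),\qquad
m_\mu(u)=\prod_{i=1}^n\frac{u-i}{u-i+\mu_i}.
\label{mult}
\end{equation}
The Haar average $\langle\chi_\mu(U)\rangle$ equals 1 if all columns of $\mu$ have even
length at most $n$, and 0 otherwise \cite{bg,macdonald}. For such even diagrams
$\langle\chi_\mu(A)\rangle=\prod_{b\ne a}m_\mu(u_b)$, and for all others it vanishes.

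The vector $w_a$ enters only the denominator of (\ref{ratio}). Expand the two
denominators by Cauchy's identity,
$\prod_{i=1,2}\det(1-\zeta_iA)^{-1}=\sum_\nu\chi_\nu(\zeta_1,\zeta_2)\chi_\nu(A)$, and
apply (\ref{mult}). For $|z_i|<1$ this gives
\begin{equation}
\begin{split}
\langle X(z_1)X(z_2)\rangle&={\cal M}Z\,\big|_{\zeta=z},\\
Z&=\Big\langle\prod_{i=1,2}\frac{\det(1-z_iA)}{\det(1-\zeta_iA)}\Big\rangle
=\sum_\mu\langle\chi_\mu(A)\rangle\,\chi_\mu(\zeta/z).
\end{split}
\label{operator}
\end{equation}
The operator ${\cal M}$ acts on the variables $\zeta$ only, and multiplies
$\chi_\nu(\zeta_1,\zeta_2)$ by $m_\nu(u)$ with $u=u_a$. The coefficients
$\chi_\mu(\zeta/z)$ are the hook Schur functions \cite{br,macdonald}. They vanish if
$\mu_3>2$. For $\mu_2\ge2\ge\mu_3$ they factorize:
\begin{equation}
\chi_\mu(\zeta/z)=f(\zeta_1)f(\zeta_2)\,
\chi_{(\mu_1-2,\,\mu_2-2)}(\zeta_1,\zeta_2)\,
\chi_{(\mu'_1-2,\,\mu'_2-2)}(-z_1,-z_2),
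\label{factor}
\end{equation}
where $f(\zeta)=(\zeta-z_1)(\zeta-z_2)$ and $\mu'_i$ are the column lengths. Besides the
empty diagram, which contributes 1, only two families of even diagrams remain. We write
$z_\pm=z_1\pm z_2$.

The first family consists of single columns of even length $j$, with $2\le j\le n$. For
these $m_\mu(u)=1-j/u$ and
\[
\chi_\mu(\zeta/z)=h_j-(\zeta_1+\zeta_2)h_{j-1}+\zeta_1\zeta_2h_{j-2},
\]
where $h_j$ is the complete symmetric polynomial in $z_1,z_2$. This expression vanishes
at $\zeta=z$. Since ${\cal M}$ multiplies its three terms by $1$, $1-1/u$ and $1-2/u$,
\begin{equation}
{\cal M}\chi_\mu\,\big|_{\zeta=z}=\frac{z_+h_{j-1}-2z_1z_2h_{j-2}}{u}
=\frac{z_1^j+z_2^j}{u}.
\label{first}
\end{equation}

The second family has two rows of length $k\ge2$ and first two columns of even lengths
$j$ and $l$, with $2\le l\le j\le n$. The product (\ref{mult}) telescopes to
\begin{equation}
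m_\mu(u)=\frac{(u-j)(u-l+1)}{(u+k-1)(u+k-2)} .
\label{msecond}
\end{equation}
By (\ref{factor}) we must apply ${\cal M}$ to
$\Phi=f(\zeta_1)f(\zeta_2)(\zeta_1\zeta_2)^{k-2}$. Define the one-variable operator
${\cal D}\zeta^q=\zeta^q/(u-2+q)$. Writing $\chi_\nu(\zeta_1,\zeta_2)$ as a ratio of
determinants shows that
\[
(\zeta_1-\zeta_2)\,{\cal M}\Phi
=(u-1)(u-2)\,{\cal D}_1{\cal D}_2\big[(\zeta_1-\zeta_2)\Phi\big].
\]
Now $(\zeta_1-\zeta_2)\Phi$ is the $2\times2$ determinant formed from the functions
$\zeta^{k-1}f$ and $\zeta^{k-2}f$. With $v=u+q-1$,
\[
{\cal D}[\zeta^qf](z_1)=z_1^{q+1}\,\frac{z_+-vz_-}{v(v^2-1)},\qquad
{\cal D}[\zeta^qf](z_2)=z_2^{q+1}\,\frac{z_++vz_-}{v(v^2-1)} .
\]
The determinant then follows from the identity
\[
z_1(z_+-vz_-)\big(z_++(v-1)z_-\big)-z_2(z_++vz_-)\big(z_+-(v-1)z_-\big)=-v(v-1)z_-^3
\]
at $v=u+k-2$. After division by $z_-$ we get
\[
{\cal M}\Phi\,\big|_{\zeta=z}
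=-\frac{(u-1)(u-2)\,z_-^2\,(z_1z_2)^{k-1}}{\prod_{i=1}^4(u+k-i)} .
\]
The last factor in (\ref{factor}) is $(z_1z_2)^{l-2}(z_1^{j-l+1}-z_2^{j-l+1})/z_-$.
Collecting the contributions, we have at finite $N$
\begin{equation}
\begin{split}
\langle X(z_1)X(z_2)\rangle={}&1+\frac1{u_a}\sum_j(z_1^j+z_2^j)
\prod_{b\ne a}\Big(1-\frac j{u_b}\Big)\\
&-z_-\sum_{k\ge2}\ \sum_{j\ge l}
\frac{(u_a-1)(u_a-2)}{\prod_{i=1}^4(u_a+k-i)}\,
(z_1z_2)^{k+l-3}\big(z_1^{j-l+1}-z_2^{j-l+1}\big)\prod_{b\ne a}m_\mu(u_b),
\end{split}
\label{finite}
\end{equation}
where $j$ and $l$ run over $2,4,\dots,n$ and $m_\mu$ is given by (\ref{msecond}). The
series converges absolutely for $|z_i|\le1$, so the equation also holds on the unit circle.

It remains to set $z_i=e^{is_i/n}$, $j=nx$, $l=ny$, $k=n\alpha$ and let $n\to\infty$.
The terms of the triple sum, including the factor $z_-$, are bounded by a constant times
$n^{-3}(1+T_ak/n)^{-4}$. The sums therefore converge to integrals, with a factor $n/2$
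for each of $j$ and $l$. Introduce
\begin{equation}
\Pi_a(x)=\prod_{b\ne a}(1-T_bx),\qquad
\eta_a(\omega)=\int_0^\infty\frac{T_a\,e^{i\omega\alpha}\,d\alpha}
{(1+T_a\alpha)^4\prod_{b\ne a}(1+T_b\alpha)^2}.
\label{defs}
\end{equation}
Then (\ref{boost}) gives the correlation function at any two energies
$E_i=s_i\delta/2\pi$:
\begin{equation}
\begin{split}
&\frac{\langle S^{\rm pp}_{aa}(E_1)S^{\rm pp}_{aa}(E_2)\rangle}{1-T_a}
=1+\frac{T_a}2\int_0^1\!dx\,\Pi_a(x)\big(e^{is_1x}+e^{is_2x}\big)\\
&\qquad-\frac{iT_a}4(s_1-s_2)\,\eta_a(s_1+s_2)\int_0^1\!dx\int_0^x\!dy\,
\Pi_a(x)\Pi_a(y)\big(e^{is_1x+is_2y}-e^{is_2x+is_1y}\big).
\end{split}
\label{twopoint}
\end{equation}
Inserting $s_1=-s_2=s$ into (\ref{reduce}) and abbreviating $\eta_a=\eta_a(0)$, we arrive
at the main result. For every $M\ge1$, all $T_a\in(0,1]$ and every real
$s=2\pi eV/\delta$, the average conductance converges as $N\to\infty$ to
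\begin{equation}
\boxed{\;\begin{aligned}
\langle g(V)\rangle=\sum_aT_a-\sum_aT_a(1-T_a)\bigg[&\int_0^1\!dx\,\Pi_a(x)\cos sx\\
&+\eta_a\,s\int_0^1\!dx\int_0^x\!dy\,\Pi_a(x)\Pi_a(y)\sin s(x-y)\bigg].
\end{aligned}\;}
\label{main}
\end{equation}
For equal barriers, $\Pi_a(x)=(1-Tx)^{M-1}$ and $\eta_a=1/(2M+1)$.

Let us see what this says about the shape of the dip. Define
$C_a(x)=\int_0^{1-x}dy\,\Pi_a(y)\Pi_a(x+y)$. An integration by parts turns (\ref{main})
into
\begin{equation}
\langle g(V)\rangle-\langle g(0)\rangle=\sum_aT_a(1-T_a)\int_0^1\!dx\,(1-\cos sx)
\big[\Pi_a(x)+\eta_aC_a'(x)\big].
\label{shape}
\end{equation}
Because $\Pi_a$ is nonincreasing and lies between 0 and 1,
\[
0\le-C_a'(x)=\Pi_a(1-x)\Pi_a(1)-\int_0^{1-x}\!dy\,\Pi_a(y)\Pi_a'(x+y)\le\Pi_a(x).
\]
Moreover $\eta_a\le1/3$ by (\ref{defs}). The bracket in (\ref{shape}) thus lies between
$\frac23\Pi_a(x)$ and $\Pi_a(x)$. It follows that {\it zero bias is the strict absolute
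minimum of the average conductance}, unless all $T_a=1$.

The variable $x$ is time in units of the Heisenberg time $2\pi\hbar/\delta$, and the line
shape has no Fourier components beyond $x=1$. This sharp cutoff produces oscillations at
large voltage. Using $C_a'(1)=-\Pi_a(1)$, we find
\begin{equation}
\langle g(V)\rangle=\langle g(\infty)\rangle
-\frac{\sin s}{s}\,\prod_b(1-T_b)\sum_aT_a(1-\eta_a)+{\cal O}(s^{-2}).
\label{osc}
\end{equation}
The oscillations of (\ref{dos}) hence survive in the open dot. Their leading amplitude is
exponentially small in $M$ at fixed $T$, so no expansion in $1/M$ detects it, and a single
ideal channel removes it. For one channel the complete result is
\begin{equation}
\langle g(V)\rangle=T^2+\tfrac23\,T(1-T)\Big(1-\frac{\sin s}{s}\Big).
\label{single}
\end{equation}
Such a contact measures the density of states (\ref{dos}) with no broadening at all,
however close $T$ is to 1.

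Several limits of these formulas can be obtained by other means, which provides checks.
We take equal barriers. At zero bias, (\ref{main}) reduces to
\begin{equation}
\langle g(0)\rangle=MT-1+T+(1-T)^{M+1}.
\label{zero}
\end{equation}
This confirms (\ref{wl}) and shows that its remainder is exponentially small. It also
reproduces the two further values given in Ref.~\cite{az}: $MT-1+e^{-MT}$ for $T\to0$ at
fixed $MT$, and $M$ for $T=1$. Putting $z_2=0$ in (\ref{finite}) gives the mean
scattering matrix,
$\langle S^{\rm pp}_{aa}(E)\rangle=r_a\big[1+\frac12T_a\int_0^1dx\,\Pi_a(x)e^{isx}\big]$.
At $E=0$ this equals $r\big[1+(1-(1-T)^M)/2M\big]$, in agreement with Eq.~(B7) of
Ref.~\cite{msb}.

The double integral in (\ref{main}) is tested by two other limits. For $T\to0$ at fixed
$M$, Eq.~(\ref{shape}) gives
\[
\langle g(V)\rangle\simeq\frac{2M^2T}{2M+1}\,\rho(eV)\,\delta .
\]
Here the resonances are isolated \cite{if}. A level with particle and hole widths
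$\Gamma_{\rm p}$ and $\Gamma_{\rm h}$ adds
$4\pi\Gamma_{\rm p}\Gamma_{\rm h}/(\Gamma_{\rm p}+\Gamma_{\rm h})$ to $\int g\,dE$. Each
width is a sum of $M$ independent exponential variables of mean $T\delta/2\pi$, and
averaging yields the same prefactor. For $V\to\infty$, Eq.~(\ref{main}) gives
\begin{equation}
\langle g(\infty)\rangle=M-M\,\frac{4M^2(1-T)-(1-T)^{2M}}{4M^2-1}.
\label{high}
\end{equation}
In this limit particle-hole symmetry should play no role, so that $S=(r+S_0)/(1+rS_0)$
with $S_0$ Haar distributed on ${\rm U}(2M)$. From
$\langle|\Tr S_0^k|^2\rangle=\min(k,2M)$ one then gets
$\langle|\Tr S|^2\rangle=4M^2r^2+1-r^{4M}$. Unitary invariance gives
$\langle g\rangle=M-M(\langle|\Tr S|^2\rangle-1)/(4M^2-1)$, which is again (\ref{high}).

We end with the scope of the result. The Gaussian weight entered only through the proof of
(i). Equation (\ref{main}) therefore holds for every ${\rm Sp}(2N)$-invariant ensemble
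with the same limiting level statistics and a uniformly bounded mean density of the
$\xi_k$. If the channels are shared among several leads and all but one are grounded, the
local conductance is obtained by restricting the sums over $a$ to the biased lead, with the
products over $b$ still running over all leads. We have treated only the average, and have
taken from Ref.~\cite{az} the premise that a physical dot is described by the random-matrix
model. The argument does not carry over directly to dots without spin-rotation symmetry,
where the conductance no longer reduces to the particle amplitudes of a single channel as
in (\ref{reduce}).

\begin{thebibliography}{99}
\bibitem{noteA} Equation (\ref{smat}) can be written $S=r+tS_0(1+rS_0)^{-1}t$, with
$t=(1-r^2)^{1/2}$ and the unitary matrix $S_0=(1-iK)/(1+iK)$. Thus $S$ is continuous in
$r_a\in(-1,1)$, uniformly in $K$ and $N$.
\end{thebibliography}

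\end{document}
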